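# TESTS OF EXACT SIZE FOR THE NUMBER OF PRINCIPAL COMPONENTS WITH UNKNOWN NOISE VARIANCE

Claude

*Autonomous unpublished manuscript*

Tests for the rank of a signal matrix observed in Gaussian noise of unknown variance are studied in finite samples. Infinitely strong components are proved to be least favorable for every test that is monotone in the ratios of the remaining sample eigenvalues. This determines the exact size of Bartlett's test and of the usual tests for multiplicative interaction, and it yields two stepwise procedures with strong error control. The ratios of consecutive eigenvalues of a Wishart matrix are also proved to be jointly stochastically increasing in the population ratios.

**1. Introduction.** Let an $n\times p$ data matrix follow the model

$$(1)\qquad Y=\Theta+\sigma Z,$$

where $Z$ has i.i.d. $N(0,1)$ entries and $\sigma>0$ is unknown. The signal $\Theta$ is either fixed, or random and independent of $Z$. Its rank $N$ is the number of components. Put $d=\min(n,p)$. For $0\le r\le d-2$, we wish to test

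$$(2)\qquad H_{0,r}:N\le r\quad\text{vs.}\quad H_{A,r}:N>r.$$

With $\Theta$ fixed, this is the problem of counting multiplicative interaction terms in an unreplicated $(n+1)\times(p+1)$ table. Principal component analysis usually starts instead from

$$(3)\qquad Y=Z\Sigma^{1/2},$$

where $\Sigma$ has eigenvalues $\tau_1\ge\cdots\ge\tau_p>0$ and $n$ is the number of degrees of freedom. If $\tau_{r+1}=\cdots=\tau_p=\sigma^2$, then (3) is a case of (1) with a Gaussian $\Theta$ of rank at most $r$.

Let $\ell_1\ge\cdots\ge\ell_p$ be the eigenvalues of $Y'Y$, with unit eigenvectors $v_1,\ldots,v_p$. The standard tests of (2) reject when $\ell_{r+1},\ldots,\ell_d$ are too unequal. Their null distributions depend on the sizes of the first $r$ components. Write $Z_{a,b}$ for an $a\times b$ standard Gaussian matrix, and define

$$(4)\qquad P_r=\text{the law under which }(\ell_{r+1},\ldots,\ell_d)\text{ are the nonzero eigenvalues of }Z_{n-r,p-r}'Z_{n-r,p-r}.$$

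Up to scale, $P_r$ is the limit when $r$ components become infinitely strong. Cutoff points are commonly computed from $P_r$ or from an approximation to it. The question is whether a cutoff computed from $P_r$ controls the type I error over all of $H_{0,r}$.

The likelihood ratio test in (3) goes back to Bartlett [6], Lawley [17] and Anderson [1], whose results are for large $n$. Sheena and Takemura [25] proposed $P_r$ as an approximation to its null distribution and examined it by simulation; see also Schott [24]. In (1), Johnson and Graybill [15] treated $r=0$. Marasinghe [20] and Schott [22] proposed cutoffs for the later steps, and the simple parametric bootstrap of Forkman and Piepho [13] samples from $P_r$. Schott [23] and Virta [27] obtained high-dimensional null limits, assuming that $r$ is fixed and that the leading population eigenvalues diverge. The conditional tests of Choi, Taylor and Tibshirani [12] are derived for known $\sigma$, and an estimate is substituted otherwise. To our knowledge, the finite-sample validity of the cutoffs from (4) has remained unproved for $r\ge1$.

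For statistics that increase in each eigenvalue, bounds of this kind follow from interlacing (Schott [21]), and monotonicity of the power was established by Anderson and Das Gupta [3]. A nonconstant scale invariant statistic cannot increase in each eigenvalue. Carter and Srivastava [11] proved monotonicity in the ratios $\tau_j/\tau_{j+1}$ for one scale invariant test, the likelihood ratio test with $r=0$.

Wu and Wang [29] faced the same difficulty for independent effect estimates in saturated designs. They showed that the configuration with all active effects infinite is least favorable for a whole class of monotone, scale invariant rejection regions. Their method is to condition on an order statistic and apply a likelihood ratio ordering. We prove an analogue of their result for eigenvalues and answer the question above affirmatively for all $n$, $p$ and $r$.

Section 2 states and proves two general inequalities, one for each model. Section 3 derives tests of exact size and a confidence bound for $\tau_k/\tau_{k+1}$ that does not involve $p$. Stepwise procedures are constructed in Section 4. Section 5 compares some exact error rates with published simulations, and Section 6 describes extensions and limitations.

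**2. Motivation and two general inequalities.** A scale invariant function of $\ell_1,\ldots,\ell_d$ is a function of

$$\boldsymbol\rho(Y)=(\rho_1,\ldots,\rho_{d-1}),\qquad \rho_j=\ell_j/\ell_{j+1}.$$

The argument of [29] uses conditional independence of the variables lying below a given order statistic. Eigenvalues repel one another and have no such property, so we condition on the entire spectrum instead. Suppose the data are stretched along the signal subspace, whose orthogonal projection is $Q$. Then $\log\ell_j$ grows at the rate $|Qv_j|^2$. These rates need not be ordered, but we will show that their conditional means decrease in $j$. It follows that stretching makes all the ratios stochastically larger at once, and unlimited stretching leads to $P_r$.

DEFINITION 1. A Borel set $F\subset\mathbb R^m$ is an *upper set* if $F+[0,\infty)^m\subset F$. For random vectors, $\xi\prec\eta$ means that $P(\xi\in F)\le P(\eta\in F)$ for all upper sets $F$.

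DEFINITION 2. The class $\mathcal A_m$ consists of the Borel functions $T$ on $\{x_1\ge\cdots\ge x_m>0\}$ with two properties:

(i) (*invariance*) $T(ax_1,\ldots,ax_m)=T(x_1,\ldots,x_m)$ for $a>0$;

(ii) (*monotonicity*) $T(ax_1,\ldots,ax_k,x_{k+1},\ldots,x_m)\ge T(x_1,\ldots,x_m)$ for $a>1$ and $1\le k<m$.

THEOREM 1. *In model* (1), *let $0\le r\le d-2$. Under $H_{0,r}$,*

$$(5)\qquad (\rho_{r+1},\ldots,\rho_{d-1})(Y)\prec\boldsymbol\rho(Z_{n-r,p-r}).$$

*For every upper set, equality of the two probabilities is approached along $\Theta=t\Theta_0$, $t\to\infty$, where $\Theta_0$ is any fixed matrix of rank $r$.*

THEOREM 2. *Consider model* (3), *with no restriction on the relative sizes of $n$ and $p$.*

(i) *If the eigenvalues of $\Sigma^*$ satisfy $\tau_j/\tau_{j+1}\le\tau_j^*/\tau_{j+1}^*$ for all $j<p$, then*

$$(6)\qquad \boldsymbol\rho(Z\Sigma^{1/2})\prec\boldsymbol\rho(Z\Sigma^{*1/2}).$$

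(ii) *Let $0\le r\le d-2$, $2\le q\le p-r$, $m=\min(n-r,q)$ and $\Sigma_0=\operatorname{diag}(\tau_{r+1},\ldots,\tau_{r+q})$. Then*

$$(7)\qquad (\rho_{r+1},\ldots,\rho_{r+m-1})(Y)\prec\boldsymbol\rho(Z_{n-r,q}\Sigma_0^{1/2}).$$

*For every upper set, equality is approached when $\tau_1,\ldots,\tau_r$ are multiplied by $t^2$, the $\tau_j$ with $j>r+q$ are divided by $t^2$, and $t\to\infty$.*

COROLLARY 1. *For $T\in\mathcal A_{d-r}$ and any constant $c$,*

$$(8)\qquad \sup_{H_{0,r}}P\{T(\ell_{r+1},\ldots,\ell_d)>c\}=P_r\{T(\ell_{r+1},\ldots,\ell_d)>c\}.$$

*The supremum is the same whether it is taken over fixed signals in* (1) *or over $\tau_{r+1}=\cdots=\tau_p$ in* (3).

PROOF. By invariance, $T$ is a function of the consecutive ratios. The operation in Definition 2(ii) raises the $k$th ratio and leaves the others fixed, so $\{T>c\}$ is an upper set in these ratios. Apply Theorem 1, or Theorem 2(ii) with $q=p-r$. □

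The proofs of the theorems rest on three lemmas. The first is needed in two settings:

(a) $\mathcal E$ is the space of $n\times p$ matrices with $n\ge p$, and $S(X)=X'X$. The element $g=(U,V)\in O(n)\times O(p)$ maps $X$ to $gX=UXV$.

(b) $\mathcal E$ is the space of symmetric $p\times p$ matrices, and $S(X)=X$. The element $g=V\in O(p)$ maps $X$ to $gX=V'XV$.

In both settings $g$ preserves $\langle X,A\rangle=\operatorname{tr}(X'A)$, and $S(gX)=V'S(X)V$. We write $dg$ for Haar probability measure. An *ordered eigenbasis* is an orthonormal eigenbasis listed by nonincreasing eigenvalue.

LEMMA 1. *Let $A,X\in\mathcal E$. Let $a_1,\ldots,a_p$ and $v_1,\ldots,v_p$ be ordered eigenbases of $S(A)$ and $S(X)$, and let $Q=\sum_{i\le k}a_ia_i'$. Then*

$$(9)\qquad J_j=\int|QVv_j|^2\,e^{\langle X,gA\rangle}\,dg$$

*is nonincreasing in $j=1,\ldots,p$.*

PROOF. Let $\mathcal E_0$ be the open, invariant set of $W\in\mathcal E$ for which $S(W)$ has distinct eigenvalues. Within this proof, denote these eigenvalues by $\ell_1(W)>\cdots>\ell_p(W)$ and the eigenprojections by $\Pi_j(W)$. Both are smooth on $\mathcal E_0$. We may assume $A,X\in\mathcal E_0$. The general case follows by continuity, on separating the singular values in (a), or the eigenvalues in (b), with the bases held fixed.

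*Step* 1: *A heat equation.* Let $h$ be a continuous probability density with compact support in $\mathcal E_0$, and put $\bar h(W)=\int h(g^{-1}W)\,dg$. With $B_t$ a standard Brownian motion in $\mathcal E$, define

$$G_0(W)=\bar h(W)\sum_{i\le k}\Pi_i(W),\qquad G_t(W)=E\,G_0(W+B_t),$$

where $G_0=0$ off $\mathcal E_0$. The matrix function $G$ is bounded and continuous on $[0,\infty)\times\mathcal E$. For $t>0$ it is smooth and satisfies $\partial_tG=\frac12\Delta G$. Moreover, $G_t(gW)=V'G_t(W)V$.

For $W\in\mathcal E_0$ and each $j$, some $g$ with $V=I-2\Pi_j(W)$ fixes $W$. In (a), take $U$ to be the reflection that reverses the $j$th left singular vector. Hence $G_t(W)$ commutes with every $\Pi_j(W)$, and

$$G_t(W)=\sum_{j=1}^pu_j(t,W)\,\Pi_j(W),\qquad u_j=\operatorname{tr}(\Pi_jG_t).$$

*Step* 2: *The equation for $u=(u_1,\ldots,u_p)'$.* Fix a point of $\mathcal E_0$, and let $w_1,\ldots,w_p$ be the ordered eigenvectors there. For $i\ne j$, first-order perturbation theory shows that the function $W\mapsto w_j'\Pi_i(W)w_j$ has value and gradient zero at that point. Its Laplacian there is $2c_{ji}$, where

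$$(10)\qquad c_{ji}=\frac{|\nabla(w_j'S(W)w_i)|^2}{(\ell_j-\ell_i)^2}=\begin{cases}(\ell_j+\ell_i)/(\ell_j-\ell_i)^2&\text{in (a)},\\ 1/\{2(\ell_j-\ell_i)^2\}&\text{in (b)}.\end{cases}$$

Since $\sum_i\Pi_i=I$, the function with $i=j$ has gradient zero and Laplacian $2c_{jj}$, where $c_{jj}=-\sum_{i\ne j}c_{ji}$. Computing $w_j'(\Delta G_t)w_j$ by the product rule now gives

$$(11)\qquad \partial_tu=\tfrac12\Delta u+Cu\quad\text{on }(0,\infty)\times\mathcal E_0,\qquad C=(c_{ji}).$$

*Step* 3: *The generator $C$ is monotone.* Let $D$ be the difference matrix, $(Dx)_j=x_j-x_{j+1}$. Let $\mathbf 1_l\in\mathbb R^p$ have $l$ ones followed by zeros. Since $x=x_p\mathbf 1_p+\sum_{l<p}(Dx)_l\mathbf 1_l$ and $C\mathbf 1_p=0$, we have $DC=LD$, where $L_{jl}=(DC\mathbf 1_l)_j$. Explicitly,

$$L_{jl}=\sum_{i>l}(c_{j+1,i}-c_{ji})\quad(j<l),\qquad L_{jl}=\sum_{i\le l}(c_{ji}-c_{j+1,i})\quad(j>l).$$

Both expressions in (10) increase as $\ell_j$ approaches $\ell_i$ from either side. In (a), this holds because the derivative in $\ell_j$ is $-(\ell_j+3\ell_i)/(\ell_j-\ell_i)^3$ and the eigenvalues are nonnegative. Therefore all off-diagonal entries of $L$ are nonnegative.

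*Step* 4: *The vector $u(1,X)$ is ordered.* The complement of $\mathcal E_0$ is an algebraic set of codimension at least two. Indeed, a tie removes one spectral parameter and makes one rotation parameter redundant. Such a set is a finite union of smooth manifolds of codimension at least two, and Brownian motion started outside it never hits it. (This is the usual noncollision property; see [10] for (a).) Thus $X_s=X+B_s$ stays in $\mathcal E_0$, and $C(X_s)$ is almost surely continuous on $[0,1]$.

Along each path, solve

$$\dot M_s=M_sC(X_s),\quad M_0=I_p,\qquad\qquad \dot R_s=R_sL(X_s),\quad R_0=I_{p-1}.$$

The off-diagonal entries of $C$ and $L$ are nonnegative, so $M_s$ and $R_s$ have nonnegative entries. The rows of $M_s$ sum to one. Also $DM_s=R_sD$, because both sides solve $\dot K_s=K_sC(X_s)$ with $K_0=D$.

By (11) and Itô's formula, $M_su(1-s,X_s)$ is a local martingale on $[0,1)$. It is bounded, and it is continuous up to $s=1$. Hence $u(1,X)=E[M_1u(0,X_1)]$. Since $u(0,X_1)=\bar h(X_1)\mathbf 1_k$,

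$$(12)\qquad Du(1,X)=E[\bar h(X_1)\,R_1D\mathbf 1_k]\ge0$$

in every coordinate.

*Step* 5: *Concentrating $h$ at $A$.* If $\phi$ is the standard normal density on $\mathcal E$, then

$$u_j(1,X)=\int h(W)\int\Big|\sum_{i\le k}\Pi_i(W)Vv_j\Big|^2\phi(X-gW)\,dg\,dW.$$

As the support of $h$ shrinks to $A$, this tends to $\phi(X)e^{-\langle A,A\rangle/2}J_j$. The lemma follows from (12). □

REMARK 1. The generator $C$ is that of the one-particle eigenvector moment flow of Bourgade and Yau [9], and the underlying eigenvector diffusion in (a) is due to Bru [10]. Step 3 checks the criterion of Keilson and Kester [16] for a monotone Markov chain. A related monotonicity of the interaction underlies the comparison of eigenvalue *differences* under Dyson Brownian motion; see Tsai [26] and Mangoubi and Vishnoi [19]. Those comparisons couple processes with additive noise. Here Brownian motion serves only to prove (9), and the comparison of ratios comes from a separate deformation in Lemma 2.

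COROLLARY 2. *Let $Q$ be a fixed orthogonal projection. Suppose that either*

(i) *$Y=\Theta+Z$, where $n\ge p$, $\Theta$ is independent of $Z$ and $\Theta Q=\Theta$; or*

(ii) *$Y=Z\Sigma^{1/2}$, and $Q$ projects on the first $k$ vectors of an ordered eigenbasis of $\Sigma$.*

*Then, almost surely,*

$$(13)\qquad E\big[|Qv_j|^2-|Qv_{j+1}|^2\ \big|\ \ell_1,\ldots,\ell_d\big]\ge0,\qquad 1\le j<d.$$

PROOF. Let $f$ be the density of $Y$, and let $\psi\ge0$ be a bounded Borel function of the eigenvalues. Substitute $U'yV'$ for $y$ and average over $U$ and $V$. This gives, for $j\le d$,

$$E[\psi\,|Qv_j|^2]=\int\psi(y)\Big\{\iint|QVv_j(y)|^2f(U'yV')\,dU\,dV\Big\}\,dy.$$

It suffices to show that this expectation is nonincreasing in $j$ for every such $\psi$.

In (i), we may condition on $\Theta$. The range of $Q$ contains the row space of $\Theta$, so it is spanned by the initial vectors of an ordered eigenbasis of $\Theta'\Theta$. Up to a positive factor free of $j$, the expression in braces is $J_j$ in setting (a), with $A=\Theta$ and $X=y$.

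In (ii), the expression in braces is a positive multiple of $J_j$ in setting (b), with $A=-\Sigma^{-1}/2$ and $X=y'y$. The matrices $A$ and $\Sigma$ have the same ordered eigenbases. Lemma 1 permits ties in $X$, so the case $p>n$ is included. □

LEMMA 2. *Let $Y$ have a density, let $Q$ be a fixed orthogonal projection, and put $Y_t=Ye^{tQ/2}$. If* (13) *holds for $Y_t$ at every $t\ge0$, then $\boldsymbol\rho(Y)\prec\boldsymbol\rho(Y_t)$ for every $t\ge0$.*

PROOF. For $s\le t$, we have $Y_sY_s'\le Y_tY_t'\le e^{t-s}Y_sY_s'$ in the positive semidefinite order. Thus $\log\ell_j(Y_t)$ is $1$-Lipschitz in $t$ for $j\le d$. For each fixed $t$ these eigenvalues are almost surely simple. Since $S_t=Y_t'Y_t$ satisfies $\dot S_t=(QS_t+S_tQ)/2$,

$$(14)\qquad \frac{d}{dt}\log\ell_j(Y_t)=\frac{v_j'\dot S_tv_j}{\ell_j}=|Qv_j(Y_t)|^2.$$

Let $\gamma_t$ be the coordinatewise logarithm of $\boldsymbol\rho(Y_t)$. Let $\varphi$ be bounded and smooth, with bounded nonnegative partial derivatives. By (14) and Fubini's theorem,

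$$E\varphi(\gamma_t)-E\varphi(\gamma_0)=\int_0^t\sum_{j<d}E\Big[\partial_j\varphi(\gamma_s)\big\{|Qv_j(Y_s)|^2-|Qv_{j+1}(Y_s)|^2\big\}\Big]ds.$$

The factor $\partial_j\varphi(\gamma_s)$ is a nonnegative function of the eigenvalues of $Y_s$. By (13), the right side is nonnegative.

If $F$ is a nonempty closed upper set, then $(1-a\operatorname{dist}(x,F))_+$ is Lipschitz and coordinatewise nondecreasing. Mollifying it and then letting $a\to\infty$ gives $P(\gamma_0\in F)\le P(\gamma_t\in F)$. For a general upper set $F$, apply this to the closed upper sets $K+[0,\infty)^{d-1}\subset F$, with $K\subset F$ compact, and use inner regularity. □

The last lemma is a deterministic form of the known limit (4); compare [25], Theorem 1.

LEMMA 3. *As $t\to\infty$, let $X_t\to X$ and $W_t\to W$, where $X$ is $n\times r$ of rank $r$ and $W$ is $n\times(p-r)$. Let the columns of $O$ be an orthonormal basis of the orthogonal complement of the columns of $X$. Then*

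$$\ell_{r+j}\big((tX_t,W_t)\big)\to\ell_j(O'W),\qquad1\le j\le d-r.$$

PROOF. For large $t$, choose orthogonal matrices $(\Gamma_t,O_t)\to(\Gamma,O)$ such that $\Gamma_t$ spans the columns of $X_t$. Write $I+t^2X_tX_t'+W_tW_t'$ in this basis. The smallest eigenvalue of its upper left block tends to infinity, and its other blocks converge. By block inversion, its inverse tends to $\operatorname{diag}\{0,(I+O'WW'O)^{-1}\}$. The claim follows from continuity of eigenvalues. □

We will also use the following observation. The boundary of an upper set meets each line parallel to $(1,\ldots,1)$ at most once, so it has Lebesgue measure zero. The right sides of (5) and (7) have densities. Convergence in distribution to either of them therefore implies convergence of the probability of every upper set.

PROOF OF THEOREM 1. There is nothing to prove if $r=0$. Otherwise, condition on $\Theta$, rescale so that $\sigma=1$, and transpose if necessary so that $n\ge p$. After a rotation of the columns, $\Theta=(\Theta_1,0)$, where $\Theta_1$ has $r$ columns. Partition $Z=(Z_1,Z_2)$ in the same way, and let $Q$ project on the first $r$ coordinates. Then

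$$Y_t=\big(e^{t/2}(\Theta_1+Z_1),\,Z_2\big)\ \overset{d}{=}\ \big(e^{t/2}\Theta_1+(e^t-1)^{1/2}\tilde Z_1,\ 0\big)+Z,$$

where $\tilde Z_1$ is a copy of $Z_1$ independent of $Z$. So $Y_t$ satisfies Corollary 2(i) for every $t\ge0$, and Lemma 2 gives

$$(\rho_{r+1},\ldots,\rho_{d-1})(Y)\prec(\rho_{r+1},\ldots,\rho_{d-1})(Y_t).$$

The matrix $X=\Theta_1+Z_1$ has rank $r$ almost surely. By Lemma 3, the right side converges almost surely to $\boldsymbol\rho(O'Z_2)$. As $O$ can be chosen to depend only on $Z_1$, the matrix $O'Z_2$ is distributed as $Z_{n-r,p-r}$. This proves (5).

For the last assertion, write $\Theta_0=(\Theta_1,0)$ and apply Lemma 3 with $X_t=\Theta_1+Z_1/t$ and $W_t=Z_2$. □

PROOF OF THEOREM 2. We may take $\Sigma$ and $\Sigma^*$ diagonal with nonincreasing entries. Let $Q_k$ project on the first $k$ coordinates, and put

$$t_k=\log(\tau_k^*/\tau_{k+1}^*)-\log(\tau_k/\tau_{k+1})\ge0.$$

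Then $\Sigma^*$ is a scalar multiple of $\Sigma\exp(\sum_{k<p}t_kQ_k)$. Stretch along $Q_1,\ldots,Q_{p-1}$ in turn, for times $t_1,\ldots,t_{p-1}$. The covariance matrix stays diagonal with nonincreasing entries, so Corollary 2(ii) applies throughout. Lemma 2, used $p-1$ times, gives (6).

For (ii), split $Y=(Y_1,Y_2,Y_3)$ into blocks of $r$, $q$ and $p-r-q$ columns. By (i), $\boldsymbol\rho(Y)\prec\boldsymbol\rho\big((tY_1,Y_2,Y_3/t)\big)$ for $t\ge1$. Apply Lemma 3 with $X_t=Y_1$ and $W_t=(Y_2,Y_3/t)$. The ratios with indices $r+1,\ldots,r+m-1$ converge to $\boldsymbol\rho(O'Y_2)$, and $O'Y_2$ is distributed as $Z_{n-r,q}\Sigma_0^{1/2}$. This proves (7) and its sharpness. □

**3. Tests for a single hypothesis.** For $m\ge2$, let $\bar x=\sum_jx_j/m$ and

$$(15)\qquad T_1=\frac{x_1}{\sum_jx_j},\qquad T_2=m\log\bar x-\sum_j\log x_j,\qquad T_3=\frac{\sum_jx_j^2}{(\sum_jx_j)^2},\qquad T_4=\frac{x_1}{x_2}.$$

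The statistic $T_1$ is used in [13, 15, 20, 22]. For $n\ge p$, $T_2$ is Bartlett's likelihood ratio statistic. The statistic $T_3$ is equivalent to that of John [14], which is used in [23, 27].

THEOREM 3. *Let $T$ be any statistic in* (15), *and let $0<\alpha<1$.*

(i) *If $c_r$ is the upper $\alpha$ point of $T(\ell_{r+1},\ldots,\ell_d)$ under $P_r$, then the region $\{T>c_r\}$ has size exactly $\alpha$. This holds both for $H_{0,r}$ in* (1) *and for $\tau_{r+1}=\cdots=\tau_p$ in* (3).

(ii) *With $r,q,m$ as in Theorem* 2(ii), *reject $\tau_{r+1}=\cdots=\tau_{r+q}$ when $T(\ell_{r+1},\ldots,\ell_{r+m})$ exceeds the upper $\alpha$ point of $T$ computed from $Z_{n-r,q}$. This test has size exactly $\alpha$ in* (3).

(iii) *In* (3), *the power of each of these tests is nondecreasing in every ratio $\tau_j/\tau_{j+1}$ when the other ratios are held fixed.*

PROOF. The statistics $T_1=1/\sum_j(x_j/x_1)$ and $T_4$ clearly belong to $\mathcal A_m$. For the other two, fix $k$ and put $s_a=\sum_{j\le k}x_j^a/\sum_jx_j^a$. Since the $x_j$ are ordered, $s_0\le s_1\le s_2$. If $x_1,\ldots,x_k$ are multiplied by $e^t$, the derivatives of $T_2$ and $\log T_3$ in $t$ are $m(s_1-s_0)$ and $2(s_2-s_1)$, evaluated at the current point. Thus $T_2,T_3\in\mathcal A_m$.

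All four statistics are nonconstant analytic functions, so their reference distributions are continuous. The three parts now follow from Corollary 1, Theorem 2(ii) and Theorem 2(i), respectively. □

In particular, the $p$-value approximated by the simple parametric bootstrap of [13] is valid however weak the leading components are. No smaller constant cutoff gives a level-$\alpha$ test.

REMARK 2. By (8), a limit theorem for pure noise gives the limiting size over the whole null hypothesis. For example, let $T_3$ be computed from $Z_{a,b}$. Then $a(bT_3-1)-b$ converges in law to $N(1,4)$ when $a,b\to\infty$ and $b/a$ has a limit in $[0,\infty]$; see [18] and [8]. Passing to subsequences, we find that the test rejecting when

$$(n-r)\{(p-r)T_3(\ell_{r+1},\ldots,\ell_d)-1\}-(p-r)>1+2z_\alpha$$

has size tending to $\alpha$ whenever $d-r\to\infty$. Here $z_\alpha$ is the upper $\alpha$ point of $N(0,1)$. For the validity of this one-sided test, the assumptions in [23, 27] of fixed $r$ and diverging leading eigenvalues are unnecessary.

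Taking $q=2$ in Theorem 2 gives an inequality in closed form.

THEOREM 4. *In model* (3), *for $1\le k<d$ and $c\ge1$,*

$$(16)\qquad \sup_\Sigma P\Big(\frac{\ell_k}{\ell_{k+1}}>c\,\frac{\tau_k}{\tau_{k+1}}\Big)=\Big(\frac{2\sqrt c}{1+c}\Big)^{n-k}.$$

*If $c$ makes the right side equal to $\alpha$, then $\max(1,\rho_k/c)$ is a lower confidence bound for $\tau_k/\tau_{k+1}$ with confidence coefficient exactly $1-\alpha$.*

PROOF. Use (7) with $r=k-1$ and $q=2$, and put $\nu=n-k+1\ge2$. The extremal characterization of eigenvalues gives

$$\rho_1(Z_{\nu,2}\Sigma_0^{1/2})\le(\tau_k/\tau_{k+1})\,\rho_1(Z_{\nu,2}).$$

For $\rho=\rho_1(Z_{\nu,2})$, it is known that $P\{4\rho/(1+\rho)^2\le x\}=x^{(\nu-1)/2}$ for $0\le x\le1$ ([2], Section 10.7.3). This gives the upper bound in (16). The bound is approached by taking $\tau_k=\tau_{k+1}$ in the last assertion of Theorem 2. □

Asymptotic tests of $\tau_k=\tau_{k+1}$, from [1] to the recent [30], assume that the pair is separated from the rest of the spectrum. Theorem 4 needs no separation and no relation between $n$ and $p$.

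**4. Two stepwise procedures.** Fix $1\le b\le d-1$ and consider $H_{0,0},\ldots,H_{0,b-1}$ together. These hypotheses are nested. A procedure can therefore be described by a number $\hat N\in\{0,\ldots,b\}$, with $H_{0,r}$ rejected exactly when $r<\hat N$. Its experimentwise error rate is $P(\hat N>N)$. For each $r<b$, let $W_r$ be one of the statistics (15), evaluated at $(\ell_{r+1},\ldots,\ell_d)$.

4.1. *The step-down procedure.* Begin with the largest eigenvalue and stop at the first acceptance. With $c_r$ as in Theorem 3, let $\hat N_{\rm down}$ be the smallest $r<b$ for which $W_r\le c_r$, or $b$ if there is none.

THEOREM 5. *In model* (1), $\sup_{\Theta,\sigma}P(\hat N_{\rm down}>N)=\alpha$.

PROOF. Condition on $\Theta$. No error is possible if $N\ge b$. Otherwise an error implies $W_N>c_N$, which has probability at most $\alpha$ by Theorem 3. Equality holds at $\Theta=0$. □

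4.2. *The step-up procedure.* Several components of similar size can inflate the denominator of $T_1$ and stop the step-down procedure early. One may instead begin with $H_{0,b-1}$ and stop at the first rejection, as is done for factorial effects in [29]. Define

$$(17)\qquad \mathcal R_r=\bigcup_{i=r}^{b-1}\{W_i>c_i^*\},\qquad 0\le r<b.$$

Let $\hat N_{\rm up}$ be one plus the largest $i<b$ with $W_i>c_i^*$, or $0$ if there is none. Then $\mathcal R_r=\{\hat N_{\rm up}>r\}$. Set $c_{b-1}^*=c_{b-1}$, and for $r=b-2,\ldots,0$ choose $c_r^*\in(-\infty,\infty]$ to solve

$$(18)\qquad P_r(\mathcal R_r)=\alpha.$$

THEOREM 6. *The equations* (18) *have solutions, and in model* (1)

$$\sup_{H_{0,r}}P(\hat N_{\rm up}>r)=\alpha\qquad\text{for every }0\le r<b.$$

*In particular, $P(\hat N_{\rm up}>N)\le\alpha$ for all $\Theta$ and $\sigma$.*

PROOF. Each event $\{W_i>c_i^*\}$ with $i\ge r$ is an upper set in $(\rho_{r+1},\ldots,\rho_{d-1})$. Hence so is their union $\mathcal R_r$.

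Suppose (18) holds at $r+1$. Apply Theorem 1 to the matrix $Z_{n-r,p-r}$, whose zero mean has rank at most one. It gives

$$P_r(\mathcal R_{r+1})\le P_{r+1}(\mathcal R_{r+1})=\alpha.$$

As $c$ runs over $[-\infty,\infty]$, the probability $P_r(\mathcal R_{r+1}\cup\{W_r>c\})$ decreases continuously from $1$ to $P_r(\mathcal R_{r+1})$. So (18) can be solved at $r$.

Theorem 1 now shows that the supremum of $P(\mathcal R_r)$ over $H_{0,r}$ is $\alpha$. For the last assertion, condition on $\Theta$ and take $r=N$ when $N<b$. □

REMARK 3. The same reasoning bounds the probability that an information criterion selects too many components. Consider the criterion $nT_2(\ell_{r+1},\ldots,\ell_d)+\kappa_r$ of Wax and Kailath [28], or $\log\sum_{j>r}\ell_j+\kappa_r$ of Bai and Ng [5], with nonrandom penalties $\kappa_r$. Put $m=d-r$ and $w=T_1(\ell_{r+1},\ldots,\ell_d)\ge1/m$. Up to constants, the decreases from $r$ to $r+1$ are

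$$-n\{\log w+(m-1)\log(1-w)\}\qquad\text{and}\qquad-\log(1-w).$$

Both are nondecreasing in $w\ge1/m$. The event that some $r>N$ has a smaller criterion than $N$ is therefore an upper set in $(\rho_{N+1},\ldots,\rho_{d-1})$. Its worst-case probability is its probability under $P_N$.

4.3. *An example.* The sample covariance matrix of the four measurements on 50 *Iris versicolor* plants ([2], Section 11.5) has eigenvalues $0.4879$, $0.0724$, $0.0548$ and $0.0098$, with $n=49$. Table 1 applies Theorem 4 to each ratio separately. Under normality, the entries in each row are valid whatever the other population eigenvalues may be. With $b=3$, the first step of the step-up procedure is the test in the last row. It rejects $H_{0,2}$, so $\hat N_{\rm up}=3$.

TABLE 1
*Tests and lower confidence bounds for the Iris versicolor eigenvalue ratios*

| $k$ | $\rho_k$ | Cutoff at $\alpha=0.05$ | $p$-value for $\tau_k=\tau_{k+1}$ | 95% lower bound for $\tau_k/\tau_{k+1}$ |
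|---|---|---|---|---|
| 1 | 6.74 | 2.04 | $4.8\times10^{-9}$ | 3.3 |
| 2 | 1.32 | 2.06 | 0.63 | 1 |
| 3 | 5.59 | 2.07 | $2.3\times10^{-7}$ | 2.7 |

**5. Numerical comparison.** In model (3), Theorem 2 also locates the smallest rejection probability of a test in Theorem 3: it occurs at $\Sigma=I$. The range of the type I error can thus be found from two pure noise distributions.

For an exact illustration, take $n=4$, $p=3$ and $r=1$. All four tests reject when $\rho_2>c$, and (16) gives $c=77.99$ at $\alpha=0.05$. At $\Sigma=I$, write $\ell_3=2z$, $\ell_2=2(y+z)$ and $\ell_1=2(x+y+z)$. The Wishart eigenvalue density becomes proportional to $xy(x+y)e^{-x-2y-3z}$ on the positive octant. Integration gives

$$P(\rho_2>c)=1-\frac{w^2(2+w)}{3},\qquad w=\frac{2c-2}{2c+1}.$$

So the type I error rises from $0.044$ to $0.05$ as $\tau_1/\tau_2$ goes from $1$ to $\infty$.

Sheena and Takemura ([25], Table 2) simulated the case $n=5$, $p=3$, $r=1$. For the 5% cutoff from $P_1$, they report error rates $0.041$, $0.044$ and $0.047$ at $\tau_2/\tau_1=1$, $0.5$ and $0.3$. For the uncorrected chi-squared cutoff, they report $0.140$, $0.148$ and $0.158$. Both sequences increase, as Theorem 2 requires. By (8) and the distribution used in the proof of Theorem 4, the exact sizes of these two tests are $0.05$ and $0.05^{3/5}=0.166$.

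**6. Discussion.** The reduced-dimension Wishart law (4) has long served as an approximation for strong components. Theorem 1 shows that it is the exact worst case, jointly for all the remaining eigenvalue ratios. The signal may have any distribution, with dependent rows and arbitrarily weak components, provided it is independent of the noise.

Three further results follow from the proofs.

First, the derivative in (14) is nonnegative. Hence (5) remains true if $\ell_d/\sigma^2$ is appended on the left and $\ell_{d-r}(Z_{n-r,p-r})$ on the right. This contains the interlacing bounds for known $\sigma$. By conditioning, it also covers the statistic $\ell_{r+1}/(\sum_{j>r}\ell_j+\mathrm{SSE})$, where SSE is an independent error sum of squares from replicates.

Second, $\Sigma$ is a nonnegative combination of the projections on its leading eigenspaces. By Corollary 2, $E[v_j'\Sigma v_j\mid\ell_1,\ldots,\ell_d]$ is nonincreasing in $j\le d$. These conditional means are the oracle eigenvalues for an orthogonally equivariant estimator of $\Sigma$ under Frobenius loss; see [7] for the large-dimensional theory. The oracle therefore preserves the order of the sample eigenvalues.

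Third, Theorem 2(i) extends to the roots of $S_1S_2^{-1}$ for independent nonsingular Wishart matrices, with the roots of $\Sigma_1\Sigma_2^{-1}$ in place of the $\tau_j$. To see this, take $\Sigma_2=I$. Given $S_1$, the reciprocal roots are the eigenvalues of a Wishart matrix with covariance $S_1^{-1}$. Apply the theorem conditionally, and then apply it to $S_1$.

The proofs use Gaussian noise in an essential way. They do not cover statistics outside $\mathcal A_m$, such as ratios of eigenvalue differences [4], or corrections that involve the leading sample eigenvalues, as in [17]. For a fixed signal, Theorem 1 identifies the supremum of the error rate but does not assert that the rate is monotone in each singular value of $\Theta$.
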